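# An elementary proof of the characterization of strongly perfect claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravindra conjectured, and Wang proved, that a claw-free graph is strongly perfect if and only if it contains no odd hole, antihole of length at least six, odd prism, handcuff or eye mask. Chudnovsky and Dibek gave a shorter proof, based on structure theorems for claw-free graphs, of a stronger statement in which some vertices of the stable set are prescribed. We prove the stronger statement from first principles, using one inductive reduction and one exchange argument along alternating paths.

## 1. Introduction

Graphs are finite, simple and non-null. **All paths are induced**, and "contains" refers to induced subgraphs. A path is *odd* or *even* according to its number of edges. A *hole* is an induced cycle of length at least four, and an *antihole* is the complement of a hole. A vertex outside a hole is a *hat* of the hole if it has exactly two neighbours on it and these are adjacent. A graph is *claw-free* if no vertex has three pairwise nonadjacent neighbours.

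A stable set is *strong* if it meets every maximal clique. A graph is *strongly perfect* if each of its induced subgraphs has a strong stable set. The following graphs have no edges other than those described.

- An *odd prism* consists of disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$ and three disjoint odd paths, the $i$th joining $a_i$ to $b_i$.
- A *handcuff* consists of two even holes and an odd path, pairwise disjoint. One end of the path is a hat of the first hole, and the other end is a hat of the second.
- An *eye mask* consists of two disjoint even holes, with both ends of an edge of the first adjacent to both ends of an edge of the second.

A graph is *innocent* if it contains no odd hole, antihole of length at least six, odd prism, handcuff or eye mask.

**Theorem 1** (Wang [14]). *A claw-free graph is strongly perfect if and only if it is innocent.*

A vertex is *simplicial* if its neighbours are pairwise adjacent. A simplicial vertex $z$ is *safe* if there is no even path, possibly of length zero, from $z$ to a hat of an even hole such that the hat is the only vertex of the path with a neighbour in the hole. A set $Z$ is *consistent* if every path between two of its vertices is even. Both properties are inherited by induced subgraphs.

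**Theorem 2** (Chudnovsky and Dibek [1]). *If $G$ is claw-free and innocent and $Z$ is a consistent set of safe vertices, then $G$ has a strong stable set containing $Z$.*

### Previous proofs

Ravindra proved Theorem 1 for line graphs [10] and conjectured it in general [11]. Wang [14] proved it in 2006. The simplest proof I know of is the 23-page proof of Chudnovsky and Dibek [1]. It uses:

- the perfection of innocent graphs, by the strong perfect graph theorem [2];
- the Chvátal–Sbihi decomposition of claw-free perfect graphs [5];
- the Maffray–Reed description of elementary graphs [8];
- a theorem of Chudnovsky and Seymour on clique cutsets in claw-free graphs [1, Theorem 2.5];
- the Golumbic–Goss theorem on chordal bipartite graphs [6].

It then treats each of the resulting basic classes and decompositions.

### What is new

The contribution of this paper is a proof of both theorems that uses none of these results, nor any other outside theorem. A *square* is a hole of length four. A *4-wheel* is a square together with a *hub*, a vertex adjacent to all four of its vertices. The proof has three steps.

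1. A smallest counterexample contains no 4-wheel (Section 2).
2. Without 4-wheels, a vertex can be exchanged into a stable set along an alternating path without losing any maximal clique, unless the path runs into a hole (Section 3).
3. If the exchange fails at every vertex of a missed maximal clique, then two of the failures together give a forbidden graph (Section 4).

Alternating paths in claw-free graphs go back to Minty [9] and Sbihi [12]. Lemma 3 is essentially known in complementary form [4]. Its proof, which is included, is a standard argument for finding two-pairs in weakly chordal graphs (see [7, 13]). The idea of using such a pair to meet the cliques near a square comes from the treatment of $W$-joins in [1]; for background on these decompositions see [3].

### Notation

We write $x\sim y$ for adjacency. The set $N[X]$ consists of $X$ and all vertices with a neighbour in $X$, and $N(X)=N[X]\setminus X$. Induced subgraphs are identified with their vertex sets.

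The symbol $(a;b,c,d)$ denotes a vertex $a$ with three distinct neighbours $b,c,d$. If two of the three pairs among $b,c,d$ are nonadjacent, claw-freeness *forces* the third pair to be adjacent.

## 2. Excluding 4-wheels

A nonempty vertex set $T$ is *anticonnected* if it induces a connected subgraph of the complement. Let $\Gamma(T)$ be the set of vertices adjacent to every vertex of $T$. A *good pair* is a pair of nonadjacent vertices that are not the ends of a three-edge path.

**Lemma 3.** *Let $G$ have no antihole of length at least five. If $T$ is anticonnected and $\Gamma(T)$ contains two nonadjacent vertices, then $\Gamma(T)$ contains a good pair of $G$.*

*Proof.* We use induction on $|V(G)|$. Enlarging $T$ can only shrink $\Gamma(T)$, so assume that $T$ is maximal subject to the hypothesis. The graph $G[\Gamma(T)]$ has a good pair $a,b$. Indeed, if it has a two-edge path, apply induction to this graph and the middle vertex of the path; otherwise any nonadjacent pair will do.

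Suppose that $axyb$ is a path of $G$. Neither $x$ nor $y$ is in $T$, and they are not both in $\Gamma(T)$; say $x\notin\Gamma(T)$. Then $T\cup\{x\}$ is anticonnected. Also $y\notin\Gamma(T)$, since otherwise $\Gamma(T\cup\{x\})$ contains the nonadjacent vertices $a,y$, contrary to maximality. So the complement of $G$ has a path from $x$ to $y$ with interior in $T$, of length at least two. Together with $a$ and $b$, it gives an antihole of $G$ of length at least five, a contradiction. ∎

An antihole of length five is an odd hole, so Lemma 3 applies to innocent graphs.

**Lemma 4.** *If $(G,Z)$ is a counterexample to Theorem 2 with $|V(G)|$ minimum, then $G$ contains no 4-wheel.*

*Proof.* Suppose that $C=c_1c_2c_3c_4$ is a square with hub $h$, and put $R=N[C]$. By claw-freeness, $N[c_1]\subseteq N[\{c_2,c_4\}]$, and likewise for each vertex of any square. So the two diagonals of any square have the same closed neighbourhood.

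In particular, each vertex of $R\setminus C$ has a neighbour in each diagonal of $C$. It is therefore a hat of $C$ unless it is adjacent to both vertices of a diagonal. A safe vertex cannot lie on $C$, be a hat of $C$, or be adjacent to both vertices of a diagonal. Hence $Z\cap R=\emptyset$.

By Lemma 3, $\Gamma(\{c_1,c_3\})$ contains a good pair $a,b$. Since $ac_1bc_3$ is a square, $N[\{a,b\}]=R$. We claim:

> (1) Every maximal clique of $G$ contained in $R$ meets $\{a,b\}$.

Otherwise the clique contains a non-neighbour $x$ of $b$ and a non-neighbour $y$ of $a$. Then $x\sim a$ and $y\sim b$, so $axyb$ is a path, a contradiction.

Let $F$ be a component of $G-R$. Each vertex of $N(F)$ lies in $R\setminus C$ and has a neighbour in $F$, so by claw-freeness it is a hat of $C$. Moreover:

> (2) All vertices of $N(F)$ have the same two neighbours on $C$.

Suppose that $x,y\in N(F)$ violate this, and let $P$ be a path from $x$ to $y$ with interior in $F$. By symmetry, assume that $x\sim c_1,c_2$, and that either $y\sim c_3,c_4$ or $y\sim c_2,c_3$.

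In the first case $P\cup\{c_2,c_3\}$ is a hole, so $P$ is odd and $P\cup C$ is an odd prism.

In the second case $P\cup\{c_1,c_3,c_4\}$ is a hole, so $P$ is even and $x\not\sim y$. Since neither $(c_2;x,y,h)$ nor $(h;x,y,c_4)$ is a claw, $h$ is adjacent to exactly one of $x,y$, say to $x$. Then $P\cup\{c_3,h\}$ is an odd hole. This proves (2).

The graph $G_F=G[C\cup N[F]]$ does not contain $h$. By minimality it has a strong stable set $S_F\supseteq Z\cap F$. By (2), we may label $C$ so that every vertex of $N(F)$ is adjacent to $c_1$ and $c_2$. The edges $c_2c_3$, $c_3c_4$ and $c_4c_1$ are then maximal cliques of $G_F$. So $S_F$ contains $c_1$ or $c_2$, and hence avoids $N(F)$.

Every maximal clique of $G$ that meets $F$ lies in $N[F]$ and is maximal in $G_F$. It therefore meets $S_F\cap F$. Together with (1), this shows that
$$\{a,b\}\cup\bigcup_F\,(S_F\cap F)$$
meets every maximal clique of $G$. This set contains $Z$, and it is stable because $N[\{a,b\}]=R$. This is a contradiction. ∎

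## 3. The exchange lemma

In this section $G$ is claw-free and contains no odd hole and no 4-wheel. The first lemma shows how to extend a path, and the second describes what happens when the new vertex has other neighbours on the path.

**Lemma 5.** *Let $q\sim s$, and suppose that some maximal clique contains $s$ but not $q$. Then there is $x\in N(s)\setminus N[q]$ such that every maximal clique containing $s$ contains $q$ or $x$.*

*Proof.* The set $X=N(s)\setminus N[q]$ is nonempty, and it is a clique by claw-freeness. Choose $x\in X$ with the most neighbours in $Y=N(s)\cap N(q)$.

Suppose that a maximal clique contains $s$ but neither $q$ nor $x$. It contains a non-neighbour $x'$ of $q$ and a non-neighbour $y$ of $x$. Then $x'\in X$, $y\in Y$ and $x'\sim y$. By the choice of $x$, some $y'\in Y$ is adjacent to $x$ but not to $x'$. If $y\sim y'$, then $yx'xy'$ is a square with hub $s$. Otherwise $qyx'xy'$ is a hole of length five. Both are impossible. ∎

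**Lemma 6.** *Let $P=p_1\dots p_m$ be a path. Let $x\notin P$ be adjacent to $p_m$ and to another vertex of $P$, but not to $p_{m-1}$. Let $k<m$ be largest with $x\sim p_k$. Then $m-k$ is even. If $k>1$, the neighbours of $x$ on $P$ are exactly $p_{k-1},p_k,p_m$.*

*Proof.* The cycle $p_k\dots p_mx$ is a hole, so $m-k$ is even. If $k>1$, then $(p_k;p_{k-1},p_{k+1},x)$ forces $x\sim p_{k-1}$. A neighbour $p_g$ of $x$ with $g<k-1$ would give the claw $(x;p_g,p_k,p_m)$. ∎

Fix a stable set $S$. By claw-freeness, every vertex has at most two neighbours in $S$. A path or hole is *alternating* if each of its edges has exactly one end in $S$.

For $u\notin S$, a *lasso at $u$* consists of an alternating path $p_1\dots p_{2n}$ with $p_1=u$, and a further vertex $x$ whose neighbours on the path are exactly
$$p_{2i-1},\quad p_{2i},\quad p_{2n}\qquad\text{for some }1\le i<n.$$
Its *loop* is the alternating hole $p_{2i}\dots p_{2n}x$. Its *stem* is the even path $p_1\dots p_{2i-1}$. The last vertex of the stem is a hat of the loop, and no other vertex of the stem has a neighbour in the loop.

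**Lemma 7** (exchange). *Suppose that $u\notin S$ lies on no alternating hole and that there is no lasso at $u$. Then there is an alternating path $P$ containing $u$ such that the symmetric difference $S\triangle P$ is stable and meets every maximal clique that $S$ meets.*

*Proof.* Call a vertex $s$ of a path *covered* if every maximal clique of $G$ containing $s$ contains a neighbour of $s$ on the path. Let $P$ be a longest alternating path containing $u$ in which every interior vertex belonging to $S$ is covered. The one-vertex path $u$ qualifies, so $P$ exists.

Suppose that some $s\in S\setminus P$ has a neighbour on $P$. Each interior vertex of $P$ outside $S$ already has two neighbours in $S\cap P$, so $s$ is adjacent only to ends of $P$. Then $P\cup\{s\}$ is either a longer qualifying path or an alternating hole through $u$, a contradiction. Thus $S\triangle P$ is stable.

It remains to show that every $s\in S\cap P$ is covered. If $s$ is not, then it is an end of $P$; write $P=p_1\dots p_m$ with $p_m=s$. Apply Lemma 5 with $q=p_{m-1}$ to obtain $x$, and note that $x\notin P\cup S$. If $s$ were the only neighbour of $x$ on $P$, then $P\cup\{x\}$ would be a longer qualifying path. So Lemma 6 applies, and $p_k\dots p_mx$ is an alternating hole. This hole does not contain $u$, so $u=p_g$ for some $g<k$. By Lemma 6, the path $p_g\dots p_m$ and the vertex $x$ form a lasso at $u$, a contradiction. ∎

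## 4. Proof of Theorem 2

Let $(G,Z)$ be a smallest counterexample. By Lemma 4, the results of Section 3 apply to $G$. Choose a stable set $S$ that meets as many maximal cliques as possible and, subject to this, contains as many vertices of $Z$ as possible.

First, $Z\subseteq S$. For suppose that $z\in Z\setminus S$. Since $z$ is simplicial, it lies on no hole, and since it is safe, there is no lasso at $z$. Let $P$ be the path given by Lemma 7. Every vertex of $S\cap P$ is at odd distance from $z$ along $P$, and so is not in $Z$. Thus $S\triangle P$ contradicts the choice of $S$.

It follows that $S$ misses some maximal clique $K$. Lemma 7 and the choice of $S$ give:

> (3) For every $u\in K$, either $u$ lies on an alternating hole or there is a lasso at $u$.

In particular, every vertex of $K$ has a neighbour in $S$. Choose $s\in S$ with the most neighbours in $K$. Since $K$ is maximal, some $v\in K$ is nonadjacent to $s$. Let $t\in S$ be a neighbour of $v$. By the choice of $s$, some $u\in K$ is adjacent to $s$ but not to $t$. So $tvus$ is a path.

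### Case 1: each of $u,v$ has only one neighbour in $S$

Neither $u$ nor $v$ lies on an alternating hole, so by (3) there is a lasso at each. From each of them, walk along the lasso and then around its loop forever. In the notation of the definition, this is the walk
$$p_1,\dots,p_{2n},x,\;p_{2i},\dots,p_{2n},x,\;p_{2i},\dots$$
Join the two walks by the edge $vu$. The result is a two-way infinite walk
$$W=\ \dots,t,v,u,s,\dots$$
in which any three consecutive terms form a path. Except at the central step $vu$, the terms of $W$ are alternately in and out of $S$.

Let $P$ be a longest segment of $W$ that includes the four central terms, is a path, and has both ends in $S$. It has an even number of vertices, so we now write $P=p_1\dots p_{2n}$, where $n\ge2$. Name the nearby terms of $W$ as follows:
$$\dots,\,y,\;p_1,\dots,p_{2n},\;x,\,s',\,z,\,\dots$$
Since $P$ is induced, $x,y\notin P$.

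Every vertex of $P\setminus S$ has all its neighbours in $S$ on $P$. For $u$ and $v$ this is the hypothesis of the case, and each of the others has two such neighbours on $P$. Hence, if $p_{2n}$ were the only neighbour of $x$ on $P$, then $s'$ would lie outside $P$ and have no neighbour on $P$, and we could extend $P$ by $x,s'$.

So Lemma 6 applies to $x$, with $k$ even, and symmetrically to $y$. We obtain
$$N(x)\cap P=\{p_{2i-1},p_{2i},p_{2n}\},\qquad N(y)\cap P=\{p_1,p_{2j-1},p_{2j}\},$$
where $1\le i<n$ and $1<j\le n$. These sets differ, so $x\ne y$. We have two even holes,
$$H_x=p_{2i}\dots p_{2n}x\qquad\text{and}\qquad H_y=yp_1\dots p_{2j-1}.$$

- If $i=j$, then $(p_{2i};x,y,p_{2i+1})$ forces $x\sim y$, and $H_x\cup H_y$ is an eye mask.
- If $i>j$ and $x\not\sim y$, then $H_x$, $H_y$ and the odd path $p_{2j}\dots p_{2i-1}$ form a handcuff.
- If $i<j$ and $x\not\sim y$, then the odd paths $p_{2i-1}\dots p_1y$, $\;p_{2i}\dots p_{2j-1}$ and $xp_{2n}\dots p_{2j}$ form an odd prism.

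Therefore $i\ne j$ and $x\sim y$. Now $(x;y,p_{2i},p_{2n})$ forces $y\sim p_{2n}$, so $j=n$. Symmetrically, $i=1$. Thus
$$N(x)\cap P=\{p_1,p_2,p_{2n}\},\qquad N(y)\cap P=\{p_1,p_{2n-1},p_{2n}\}.$$
The two neighbours of $x$ in $S$ are $p_1$ and $p_{2n}$, so $s'=p_1$. Hence $z\sim p_1$ and $z\notin N[x]$. In particular, $z\notin P\cup\{x,y\}$.

Suppose that $z\sim y$. Then $(y;x,z,p_{2n-1})$ forces $z\sim p_{2n-1}$. If $z\sim p_{2n}$, then $zp_1xp_{2n}$ is a square with hub $y$, and otherwise $zp_1xp_{2n}p_{2n-1}$ is a hole of length five. So $z\not\sim y$.

Now $(p_1;y,z,p_2)$ forces $z\sim p_2$, and then $(p_2;x,z,p_3)$ forces $z\sim p_3$. Let $m\ge3$ be largest with $z\sim p_m$. If $m<2n$, then
$$p_1zp_m\dots p_{2n-1}y\qquad\text{and}\qquad p_1zp_m\dots p_{2n}x$$
are holes whose lengths differ by one, which is impossible. So $z\sim p_{2n}$, and $(z;p_1,p_3,p_{2n})$ forces $p_3\sim p_{2n}$, that is, $n=2$. But then $p_1p_3xzyp_2p_4$ is a hole of length seven in the complement of $G$, a contradiction.

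### Case 2: one of $u,v$ has a second neighbour $r\in S$

Either $(u;s,r,v)$ or $(v;t,r,u)$ shows that $r$ is adjacent to both $u$ and $v$. Since $K$ is maximal, some $w\in K$ is nonadjacent to $r$. Then $(u;s,r,w)$ and $(v;t,r,w)$ force $w\sim s$ and $w\sim t$. After renaming, we have a triangle $T=\{u_1,u_2,u_3\}\subseteq K$ and vertices $s_1,s_2,s_3\in S$ with
$$s_i\sim u_j\iff i\ne j.$$

Put $X=N[u_1]\cap N[u_2]\cap N[u_3]$, so that $T\subseteq X$. Let $D_i$ be the component of $G-X$ containing $s_i$. Say that a vertex of $G-X$ has *type $i$* if its set of neighbours in $T$ is $T\setminus\{u_i\}$. We claim:

> (4) Every vertex of $D_i$ with a neighbour in $T$ has type $i$. In particular, $D_1,D_2,D_3$ are distinct.

Suppose first that a vertex $x\notin X$ has exactly one neighbour in $T$, say $u_1$. Then $(u_1;x,s_2,u_2)$ and $(u_1;x,s_3,u_3)$ force $x\sim s_2$ and $x\sim s_3$, so $xs_2u_3u_2s_3$ is a hole of length five. Thus every vertex of $G-X$ with a neighbour in $T$ has a type.

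If (4) fails, take a shortest path $Q$ in $G-X$ between vertices of different types, say from $a$ of type 2 to $b$ of type 3. Its interior vertices have no neighbours in $T$. If $Q$ is a single edge, then $au_3u_2b$ is a square with hub $u_1$. Otherwise $Q\cup\{u_1\}$ and $Q\cup\{u_2,u_3\}$ are holes whose lengths differ by one. This proves (4). Next:

> (5) For each $k$ there is a lasso $L_k$ at $u_k$ such that $L_k-u_k\subseteq D_i$ for some $i\ne k$.

The neighbours of $u_k$ in $S$ are the two vertices $s_i$ with $i\ne k$. An alternating hole through $u_k$ would contain a path between them whose interior avoids $N[u_k]\supseteq X$, contrary to (4). So by (3) there is a lasso at $u_k$, with path $p_1\dots p_{2n}$ and further vertex $x$.

Here $p_2=s_i$ for some $i\ne k$. The vertices $p_3,\dots,p_{2n}$ lie outside $N[u_k]$. Hence they lie in $D_i$, and by (4) they have no neighbours in $T$. As $x\sim p_{2n}$, we have $x\notin T$. If $x\in X$, then $x\sim p_1$, so $x\sim p_2$ by the definition of a lasso, and $(x;s_i,u_i,p_{2n})$ is a claw. Thus $x\in D_i$, which proves (5).

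Choose $i\ne1$ with $L_1-u_1\subseteq D_i$, and then $j\ne i$ with $L_i-u_i\subseteq D_j$. By (4), $u_1$ and $u_j$ have the same neighbours in $D_i$. So replacing $u_1$ by $u_j$ in $L_1$ gives a lasso $L$ at $u_j$ with $L-u_j\subseteq D_i$.

By (4) again, $L$ and $L_i$ are disjoint, and $u_ju_i$ is the only edge between them. This edge and the two even stems form an odd path between hats of the two loops. Thus $L\cup L_i$ is a handcuff, a contradiction. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

Every induced subgraph of a claw-free innocent graph is claw-free and innocent, so it has a strong stable set by Theorem 2 with $Z=\emptyset$. For the converse, we check that no forbidden graph has a strong stable set.

In an odd hole every edge is a maximal clique, and no stable set meets all the edges.

In an antihole of length at least six, every stable set lies within two consecutive vertices $v_1,v_2$ of the complementary cycle $v_0v_1v_2v_3\dots$. A maximal clique containing the edge $v_0v_3$ misses both.

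An odd prism, a handcuff or an eye mask is the line graph of a graph $B$ consisting, respectively, of three internally disjoint even paths with the same ends, two disjoint even cycles joined by an even path, or two even cycles sharing one vertex. In each case $B$ is bipartite with minimum degree two. The maximal cliques of its line graph are therefore the sets of edges at the vertices of $B$, and a strong stable set is a perfect matching of $B$. But $B$ has at least one vertex of degree greater than two, and all such vertices lie on the same side. Counting edges shows that the two sides have different sizes, so $B$ has no perfect matching. ∎
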